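\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Unimodularity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Unimodularity Theorem characterizes the demand types for which every product-mix auction with concave valuations has competitive equilibrium. We prove it by moving a fractional allocation in a straight line towards an integral allocation that need not be feasible. The reduction to transverse faces, on which the earlier geometric proofs rest, is not needed. We also give a short proof of the theorem of Tran and Yu on stable auctions with two product types, including the result on lattice polygons from which they deduced it.
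\end{abstract}

\maketitle

\section{Introduction.}

In a product-mix auction \cite{Klemperer}, agents report what each bundle of several indivisible goods is worth to them, and the auctioneer posts one price per type of good. The outcome is a competitive equilibrium if the supply can be handed out so that every agent receives a bundle she likes best at these prices. If fractions of goods could be handed out, suitable prices would always exist. The difficulty is to round a fractional allocation to an integral one.

The Unimodularity Theorem says that, for concave valuations, this is always possible exactly when the permitted edge directions of the demand sets form a unimodular set. It is due to Danilov, Koshevoy and Murota \cite{DKM,DK} and, independently, to Baldwin and Klemperer \cite{BK}. Howard \cite{Howard} also found the underlying statement about lattice polytopes. Tran and Yu \cite{TY} gave a tropical proof and a derivation from the integrality theorem for unimodular matrices. The most recent proof we know of is the elementary one of Murota and Tamura \cite{MT}.

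The geometric proofs follow a common plan. One first arranges that the fractional allocation lies in faces which are \emph{transverse}, meaning that their direction spaces form a direct sum. This is done by a generic perturbation \cite{BK,TY}, by passing to a minimal face of an intersection \cite[Proposition~6]{DK}, or by sliding along a direction common to two faces \cite[\S4]{MT}. Next, unimodularity supplies an integral allocation in the affine hulls of these faces. Finally, transversality forces the two allocations to coincide.

This paper makes two simplifications. The main one is that transversality can be dropped. Unimodularity supplies an integral allocation in the affine hulls of \emph{any} faces that carry a fractional allocation, and we simply move towards it. We either arrive or reach a smaller face. The proof needs no perturbation, no argument for independence or uniqueness, and no induction on the number of agents. The second simplification concerns the other existence theorem of \cite{TY}, for stable auctions with two product types. Its difficulty lies in a theorem of Haase, Nill, Paffenholz and Santos \cite{HNPS}, which we prove by a single extremal choice.

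We set up the auction in \S\ref{sec:auctions}. The Unimodularity Theorem is proved in \S\ref{sec:unimodularity}, which ends with an account of what is borrowed and what is new. Stable auctions are treated in \S\ref{sec:stable}, which is independent of \S\ref{sec:unimodularity}.

\medskip
\noindent\textbf{Notations.}
We write $\conv(S)$ and $\aff(S)$ for the convex and affine hulls of $S\subset\R^n$, and put $\conv_\Z(S)=\conv(S)\cap\Z^n$. Besides the elementary properties of convex hulls and faces, we use two textbook facts \cite{Ziegler}: the Minkowski sum of a polytope and a ray is defined by finitely many linear inequalities, and any two vertices of a polytope are joined by a path of edges.

\section{Product-Mix Auctions.}\label{sec:auctions}

A \emph{valuation} is a function $u:A\to\R$ on a finite nonempty set $A\subset\Z^n$ of bundles. Its \emph{demand set} at the price $p\in\R^n$ is
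\[
D_u(p)=\arg\max_{b\in A}\{u(b)-p\cdot b\}.
\]
The valuation is \emph{concave} if $A=\conv_\Z(A)$ and $u$ extends to a concave function $\widetilde u$ on $\conv(A)$.

An auction consists of valuations $u^j:A^j\to\R$ for agents $j=1,\dots,J$. Its \emph{aggregate valuation} is defined on $A=A^1+\dots+A^J$ by
\[
U(a)=\max\Big\{\sum_j u^j(a^j)\ \Big|\ a^j\in A^j,\ \sum_j a^j=a\Big\}.
\]
Maximizing $U(a)-p\cdot a$ amounts to maximizing each $u^j(a^j)-p\cdot a^j$ separately, so
\begin{equation}\label{eq:sum}
D_U(p)=D_{u^1}(p)+\dots+D_{u^J}(p).
\end{equation}

\begin{definition}
The auction has \emph{competitive equilibrium} if every $a\in\conv_\Z(A)$ belongs to $D_U(p)$ for some $p\in\R^n$.
\end{definition}

The polytopes $\conv D_u(p)$ are the faces of the regular subdivision $\Delta_u$. Since $u$ has finite domain, for any $w\in\R^n$ and all small $\varepsilon>0$,
\begin{equation}\label{eq:face}
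D_u(p+\varepsilon w)=\arg\min_{b\in D_u(p)} w\cdot b .
\end{equation}
In particular, every edge of $\conv D_u(p)$ is an edge of $\Delta_u$.

The next lemma is standard, and we include its proof to keep the paper self-contained.

\begin{lemma}\label{lem:basic}
Let $u:A\to\R$ be a valuation.
\begin{enumerate}
\item[(a)] Every $a\in\conv(A)$ lies in $\conv D_u(p)$ for some $p$.
\item[(b)] If $u$ is concave, then $\conv_\Z D_u(p)=D_u(p)$ for every $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(a,t)$ be the highest point above $a$ in the polyhedron $\conv\{(b,s)\mid b\in A,\ s\le u(b)\}$. Some defining inequality with positive last coefficient is tight at $(a,t)$. Scale it to read $s-p\cdot z\le c$ in the variables $(z,s)$. Then $u(b)-p\cdot b\le c$ for all $b\in A$. Being highest, $(a,t)$ is a convex combination of points $(b,u(b))$. The inequality is tight at each point of positive weight, so the corresponding bundles lie in $D_u(p)$.

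(b) Let $c$ be the maximal utility at $p$. The concave function $\widetilde u(z)-p\cdot z$ equals $c$ on $D_u(p)$, so it is at least $c$ on $\conv D_u(p)$. A lattice point $b$ of this polytope lies in $A$, and therefore satisfies $u(b)-p\cdot b\ge c$.
\end{proof}

\section{The Unimodularity Theorem.}\label{sec:unimodularity}

Let $\D\subset\Z^n$ be a set of \emph{primitive} vectors, that is, vectors whose coordinates have greatest common divisor $1$.

\begin{definition}\label{def:unimodular}
A valuation $u$ has \emph{demand type} $\D$ if each edge of $\Delta_u$ is parallel to a member of $\D$. The set $\D$ is \emph{unimodular} if
\begin{equation}\label{eq:unimodular}
\Z^n\cap\Span_\R E=\Span_\Z E\qquad\text{for every }E\subseteq\D.
\end{equation}
\end{definition}

This form of unimodularity is the one in \cite{DK}. We compare it with the wording of \cite{TY} after the proof.

\begin{theorem}[Unimodularity Theorem \cite{BK,DKM}]\label{thm:main}
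The set $\D$ is unimodular if and only if every auction with concave valuations of demand type $\D$ has competitive equilibrium.
\end{theorem}

\begin{proof}
Let $\D$ be unimodular, take such an auction, and fix $a\in\conv_\Z(A)$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:sum}, there is a price $p$ with $a\in\sum_j\conv D_{u^j}(p)$. Choose faces $F^j$ of the polytopes $\conv D_{u^j}(p)$, with $\sum_j\dim F^j$ as small as possible, such that
\[
a=x^1+\dots+x^J\qquad\text{for some }x^j\in F^j.
\]

Let $v^j$ be a vertex of $F^j$, and let $E^j$ consist of the vectors of $\D$ parallel to edges of $F^j$. Every vertex of $F^j$ can be reached from $v^j$ along edges, so $x^j-v^j\in\Span_\R E^j$. Thus the integer vector $a-\sum_j v^j$ is a real combination of $E^1\cup\dots\cup E^J$. By \eqref{eq:unimodular} it is also an integer combination. Grouping the terms by agent gives
\[
a=y^1+\dots+y^J,\qquad y^j\in v^j+\Span_\Z E^j\subseteq\Z^n\cap\aff(F^j).
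\]

As $t$ runs from $0$ to $1$, the points $(1-t)x^j+ty^j$ stay in $\aff(F^j)$ and always sum to $a$. None of them can reach a proper face of its $F^j$, by minimality. So none of them leaves $F^j$, and $y^j\in F^j$ for all $j$. Lemma~\ref{lem:basic}(b) now gives $y^j\in D_{u^j}(p)$, and hence $a\in D_U(p)$.

Conversely, suppose \eqref{eq:unimodular} fails for $E$. Take an integer vector $a=\sum_{j=1}^J\lambda_jd^j\notin\Span_\Z E$ with $d^j\in E$ and $\lambda_j\in\R$. Subtracting $\sum_j\lfloor\lambda_j\rfloor d^j$, we may assume $0\le\lambda_j<1$. The zero valuation on $A^j=\{0,d^j\}$ has demand type $\D$, and it is concave because $d^j$ is primitive. Then $a\in\conv_\Z(A)$, but $a$ is never demanded, since $A\subseteq\Span_\Z E$.
\end{proof}

In \cite{TY}, unimodularity is phrased as the condition that any $n$ linearly independent vectors of $\D$ generate $\Z^n$. When $\D$ spans $\R^n$, this is equivalent to \eqref{eq:unimodular}. Indeed, it is a special case of \eqref{eq:unimodular}. In the other direction, choose a basis $B\subseteq E$ of $\Span_\R E$ and extend it within $\D$ to a basis of $\R^n$. An integer vector of $\Span_\R E$ has integer coordinates in this basis, and they vanish outside $B$. When $\D$ does not span $\R^n$, the condition has to be read in the lattice $\Z^n\cap\Span_\R\D$, and the same argument applies. Read in $\Z^n$ it would be vacuous, and the theorem would fail for $\D=\{(1,1,0),(1,-1,0)\}$ at $a=(1,0,0)$.

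Without the minimal choice of faces, the proof becomes a rounding procedure: move towards an integral target, and pick a new target whenever a smaller face is reached.

\begin{example}
Let $\D=\{e_1,e_2,e_1-e_2\}$ and $a=(1,1)$. Start with $F^1=[0,1]^2$ and $F^2=\conv\{0,e_1,e_2\}$, and with $x^1=(\frac23,\frac23)$ and $x^2=(\frac13,\frac13)$. Any integral splitting of $a$ can serve as target, say $y^1=(0,0)$ and $y^2=(1,1)$. At $t=\frac14$ both agents hold $(\frac12,\frac12)$, and $F^2$ shrinks to the edge $[e_1,e_2]$. The next target must have $y^2$ on the line through this edge, say $y^1=e_2$ and $y^2=e_1$. This time we arrive.
\end{example}

The arguments closest to ours are those of \cite[Proposition~6]{DK} and \cite[\S4]{MT}. Both construct lattice points in the affine hulls of faces, as we do, and the descent on the sum of dimensions appears in \cite{MT}. Treating all agents at once is familiar from rounding arguments of Shapley--Folkman type, such as \cite{NV}. What we have not found elsewhere is the use of the integral solution as the direction of descent. The earlier proofs are already short, and the gain is the removal of two of their three stages: producing transverse faces, and using transversality to identify the two allocations. We also do not need to know that Minkowski sums preserve the demand type, which is how one passes from two summands to $J$.

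\section{Stable Auctions with Two Product Types.}\label{sec:stable}

For a valuation $u$, let $T(u)$ be the set of prices $p$ with $|D_u(p)|\ge2$. Up to sign, this is the tropical hypersurface of $u$.

\begin{definition}[\cite{TY}]
An auction with concave valuations is \emph{stable} if its agents can be partitioned into groups, with aggregate valuations $U^1,\dots,U^K$, so that the first group alone has competitive equilibrium and $T(U^k)\subseteq T(U^1)$ for all $k$.
\end{definition}

\begin{theorem}[\cite{TY}]\label{thm:stable}
If $n=2$, then every stable auction has competitive equilibrium.
\end{theorem}

The theorem rests on the following lemma from \cite{HNPS}, which extends the smooth case proved by Fakhruddin \cite{Fakhruddin} and Ogata \cite{Ogata}. A stronger covering statement is proved in \cite{CS}.

\begin{lemma}[\cite{HNPS}]\label{lem:polygons}
Let $P,Q\subset\R^2$ be lattice polytopes. Suppose that every nonzero linear function with a unique minimizer on $P$ has a unique minimizer on $Q$. Then
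\[
(P+Q)\cap\Z^2=(P\cap\Z^2)+(Q\cap\Z^2).
\]
\end{lemma}

We keep two ideas from \cite{HNPS}: the passage to an intersection, which is credited there to Howard, and the observation that a lattice edge cannot fit in the narrow end of a wedge. The main step there shows that a nonempty intersection of two lattice polygons without lattice points is a quadrilateral. It uses an induction on lattice points, and the fact that a lattice polygon whose only lattice points are its vertices has lattice width one. The choice of a last gate below replaces that step.

\begin{proof}
Let $a\in(P+Q)\cap\Z^2$ and $R=a-Q$. Then $P\cap R\neq\emptyset$, and we must find a lattice point in $P\cap R$. Suppose there is none.

A \emph{gate} is a segment in $R$ that meets $P$ and joins two lattice points differing by a primitive vector. Gates exist: $P$ meets $R$ but has its vertices outside $R$, so it meets an edge of $R$. The endpoints of a gate lie outside $P$. By convexity, $P$ meets the line through a gate only between these endpoints, so no vertex of $P$ is on that line. Hence each gate is crossed by two edges of $P$. Fix such a pair $g,h$ for one gate, with $g=h=P$ if $P$ is a segment.

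Orient $g$ so that the distance to the line through $h$ is nondecreasing along $g$. Among the finitely many gates crossed by both $g$ and $h$, take one that $g$ crosses last. Choose affine lattice coordinates $(\xi,\eta)$ in which this gate joins $(0,0)$ to $(1,0)$ and the height $\eta$ increases along $g$. Write the lines through the two edges as $\xi=\alpha(\eta)$ and $\xi=\beta(\eta)$, with $0<\alpha(0)\le\beta(0)<1$. Then
\[
P\subseteq\{(\xi,\eta)\mid\alpha(\eta)\le\xi\le\beta(\eta)\},
\]
and $\beta-\alpha$ is nondecreasing by our choice of orientation. Both edges cross height $0$ and have lattice endpoints, so both pass through all heights in $[-1,1]$.

The lowest face of $P$ lies at a negative height, where $\beta-\alpha<1$. Its vertices are lattice points, so it is a single point. By hypothesis, the highest face of $R=a-Q$ is then a single point too. As $R$ contains the gate, this point is $(r,s)\in\Z^2$ with $s\ge1$. At height $1$, the triangle with vertices $(0,0)$, $(1,0)$, $(r,s)$ covers the interval $r/s\le\xi\le(r+s-1)/s$, which contains an integer $k$. So $(k,1)$ lies in $R$, and hence not in $P$. Thus $k<\alpha(1)$ or $k>\beta(1)$.

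Join $(k,1)$ to $(1,0)$ in the first case, and to $(0,0)$ in the second. This primitive segment lies in $R$, and it crosses both $g$ and $h$ at heights in $(0,1)$. It is a later gate, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $B$ be the domain of $U^1$. Since the first group has competitive equilibrium, $B=\conv_\Z(B)$, and each $b\in B$ lies in $D_{U^1}(p_b)$ for some price $p_b$. The concave function $z\mapsto\min_{b\in B}\{U^1(b)+p_b\cdot(z-b)\}$ agrees with $U^1$ on $B$, so $U^1$ is concave.

Fix $a\in\conv_\Z(A)$, and number the agents outside the first group $1,\dots,m$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:sum}, there is a price $p$ with $a\in P^0+\dots+P^m$, where $P^0=\conv D_{U^1}(p)$ and $P^j=\conv D_{u^j}(p)$ for $j\ge1$.

Suppose $z\mapsto w\cdot z$ has a unique minimizer on $P^0+\dots+P^{j-1}$, and hence on $P^0$. By \eqref{eq:face}, $p+\varepsilon w\notin T(U^1)$ for small $\varepsilon>0$. Stability and \eqref{eq:sum} show that $D_{u^j}(p+\varepsilon w)$ is a single point, so the minimizer on $P^j$ is unique as well. We may therefore apply Lemma~\ref{lem:polygons} to $P^0+\dots+P^{j-1}$ and $P^j$, for $j=m,\dots,1$ in turn. This writes $a$ as a sum of lattice points of $P^0,\dots,P^m$. By Lemma~\ref{lem:basic}(b), each of them lies in the corresponding demand set, so $a\in D_U(p)$.
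\end{proof}

\end{document}
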